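\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}
\newtheorem{thm}{Theorem}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newcommand{\Gs}{\mathsf{G}}
\newcommand{\KQ}{K^{\mathrm Q}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Pf}{Pf}
\DeclareMathOperator{\Qdet}{Qdet}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}

\title{A massive Laplacian for the partition function and the correlations\\ of every planar Ising ferromagnet}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
De Tili\`ere expressed the squared partition function and the inverse Kasteleyn operator of the $Z$-invariant Ising model through a massive Laplacian. We obtain such expressions without isoradiality or $Z$-invariance. For any ferromagnetic Ising model on a finite planar graph, we use one symmetric Laplacian on the same graph, with conductances that are positive up to the boundary. Its determinant is the squared partition function, up to an explicit factor. Its Green functions with sign twists give the whole inverse Kasteleyn operator. Twisted by explicit integer matrices, it gives all correlations of spins and disorders. We deduce that the spin two-point function is comparable to the Green function, a bound which passes to infinite graphs at high temperature. We also prove that the local matrix identity underlying the $Z$-invariant case has no analogue for generic couplings.
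\end{abstract}

\section{Introduction}

Three kinds of results relate the Ising model on a planar graph $\Gs$ to random walks.

$\bullet$ On $\ZZ^2$ above the critical temperature, spin correlations decay at the same exponential rate as a massive Green function~\cite{Me,BD}.

$\bullet$ For Baxter's $Z$-invariant couplings on isoradial graphs, de Tili\`ere~\cite{dT} writes the squared partition function as a determinant of the massive Laplacian of~\cite{BdTR}, and the inverse of the Kasteleyn operator $\KQ$ in terms of massive Green functions. In a finite domain this Laplacian is not symmetric at the boundary, and some of its conductances may be negative.

$\bullet$ For general couplings one has sums over non-backtracking walks with complex weights~\cite{Li}. One also has directed walks on auxiliary T-graphs and S-graphs~\cite{KS,Ch,BLR}, which in general are not reversible.

The main contribution of this paper is that, for \emph{every} finite planar graph and \emph{all} ferromagnetic couplings, a single \emph{reversible} nearest-neighbor walk on $\Gs$ gives the partition function and the inverse Kasteleyn operator. It also gives closed formulas for all spin correlations.

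Let $\Gs=(V,E)$ be a finite connected graph without loops, drawn in the open upper half-plane. Multiple edges are allowed. Let $V^*$ be the set of faces and $o$ the outer face. Given couplings $J_e>0$, write $\sigma_e=\sigma_x\sigma_y$ for $e=xy$, and
\[
Z=\sum_{\sigma\in\{\pm1\}^V}e^{\sum_eJ_e\sigma_e},\qquad S_e=\sinh 2J_e,\qquad C_e=\cosh 2J_e.
\]
Expectations are denoted by $\av{\cdot}$. The $+$ boundary conditions of~\cite{dT} are included, by merging the boundary into one vertex.

A \emph{cut} $\gamma$ is a simple curve that enters the half-plane from the real axis, avoids $V$, crosses edges transversally and finitely often, and ends in a face $f_\gamma$. A \emph{line} is a cut prolonged inside $f_\gamma$ to a vertex $v_\gamma$; it thus ends at a corner of $\Gs$. Lines $\gamma_1,\dots,\gamma_n$ are \emph{ordered} if they are disjoint, except possibly at their end vertices, and start from left to right. The product of \emph{disorders} $\mu_{\gamma_1}\cdots\mu_{\gamma_n}$ always means $\prod e^{-2J_e\sigma_e}$, taken over the edges crossed an odd number of times in total. The \emph{fermion} of a line is $\chi_\gamma=\sigma_{v_\gamma}\mu_\gamma$~\cite{KC}.

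Fix a vertex $r$ on the outer face, and set
\[
h(v)=\av{\sigma_v\sigma_r},\qquad g(f)=\av{\mu_\gamma}\ \text{ for any cut with }f_\gamma=f.
\]
Both are positive, and $g$ is the magnetization of the dual model with $+$ boundary conditions. An edge $e$ between faces $f,f'$ receives the conductance
\begin{equation}\label{eq:rho}
\rho_e=\frac{\sinh 2J_e}{g(f)g(f')}.
\end{equation}
Let $\Delta$ be the symmetric matrix with off-diagonal entries $\Delta_{x,y}=-\sum_{e=xy}\rho_e$, whose diagonal is fixed by
\begin{equation}\label{eq:diag}
\Delta h=2\delta_r.
\end{equation}
Thus $\diag(h)\,\Delta\diag(h)$ is the massive Laplacian with conductances $\rho_eh(x)h(y)>0$ and one mass, equal to $2$, at $r$. We will see that $\Delta$ does not depend on $r$. The twisted matrix $\Delta^\gamma$ has the same diagonal, with $\rho_e$ replaced by $-\rho_e$ when $\gamma$ crosses $e$ an odd number of times. Put $G=\Delta^{-1}$ and $G^\gamma=(\Delta^\gamma)^{-1}$.

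Section~\ref{sec:prelim} collects the tools, and Section~\ref{sec:twist} computes one column of $G^\gamma$. The results are as follows.

\paragraph{Section~\ref{sec:det}: Determinant of the Laplacian.}
Let $\deg f$ be the length of the boundary walk of $f$.

\begin{thm}\label{thm:det}
For every $\Gs$ and all positive couplings,
\[
Z^2=2^{|V|}\Bigl(\prod_{f\in V^*}g(f)^{\deg f-2}\Bigr)\det\Delta
=2^{|V|+1}\sum_{T}\ \prod_{e=(v,v')\in T}S_e\frac{h(v')}{h(v)}\prod_{(f,f')\in T^*}\frac{g(f')}{g(f)}.
\]
The sum is over spanning trees $T$ of $\Gs$ directed towards $r$, and $T^*$ is the dual tree directed towards $o$.
\end{thm}

By Temperley's bijection~\cite{KPW}, the last sum is the partition function of a dimer model on the double graph, with positive weights.

\paragraph{Section~\ref{sec:corr}: Inverse Kasteleyn operator and spin correlations.}
Up to signs, the coefficients of $(\KQ)^{-1}$ are the numbers $\frac12\av{\chi_\gamma\chi_{\gamma'}}$~\cite{Du,CCK}. They give the inverse Kasteleyn operator of the Fisher graph by~\cite[Section 5.2]{dT}, which holds for all couplings.

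A walk $\omega=(x_0,e_1,x_1,\dots,e_k,x_k)$ has weight $w(\omega)=\prod_{j=1}^k\rho_{e_j}\big/\prod_{j=0}^k\Delta_{x_j,x_j}$. Let $n(\omega)$ and $n'(\omega)$ count its crossings with $\gamma$ and $\gamma'$, and define the odd integer
\[
N(\omega)=(-1)^{n'(\omega)}-2\sum_{\omega=\omega_1e\,\omega_2}(-1)^{n(\omega_1)+n'(\omega_2)},
\]
where the sum is over the steps $e$ of $\omega$ that cross $\gamma$.

\begin{thm}\label{thm:inv}
Any two corners can be reached by ordered lines $\gamma,\gamma'$ which together cross no edge twice. For such lines,
\[
\av{\chi_\gamma\chi_{\gamma'}}
=\frac{2\,(G^\gamma\Delta\, G^{\gamma'})_{v_\gamma,v_{\gamma'}}}{g(f_\gamma)g(f_{\gamma'})}
=\frac{2}{g(f_\gamma)g(f_{\gamma'})}\sum_{\omega:v_\gamma\to v_{\gamma'}}N(\omega)\,w(\omega).
\]
\end{thm}

Now take any ordered lines $\gamma_1,\dots,\gamma_n$, with end vertices $v_i$ and last faces $f_i$. Define the $n\times n$ matrices
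\[
\Sigma_{i,j}=\operatorname{sgn}(j-i),\qquad U_i=I-2E_{ii}\Sigma,
\]
where $E_{ii}$ is the $i$-th coordinate projection. Since $\Sigma_{i,i}=0$, we have $U_i^{-1}=I+2E_{ii}\Sigma$. For an oriented curve $\pi$, let $U(\pi)$ be the product, in the order of the crossings, of $U_i$ when $\pi$ crosses $\gamma_i$ from left to right and of $U_i^{-1}$ when it crosses from right to left. Let $\Delta^U$ have the $n\times n$ blocks
\[
\Delta^U_{x,x}=\Delta_{x,x}I,\qquad \Delta^U_{x,y}=-\sum_{e=(x,y)}\rho_e\,U(e).
\]

\begin{thm}\label{thm:corr}
We have $\det\Delta^U>0$. Let $G^U=(\Delta^U)^{-1}$. For every $L\subset\{1,\dots,n\}$ of even size,
\[
\Bigl\langle\prod_{i\in L}\sigma_{v_i}\prod_{i\notin L}\mu_{\gamma_i}\Bigr\rangle
=\Bigl(\prod_{i\notin L}g(f_i)\Bigr)\sqrt{\frac{\det\Delta^U}{(\det\Delta)^n}}\;
\Pf\Bigl(2\bigl[\Sigma\, G^U_{v_i,v_j}\bigr]_{i,j}\Bigr)_{i,j\in L}.
\]
\end{thm}

\paragraph{Section~\ref{sec:two}: Two-point function and the infinite case.}
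For two spins, Theorem~\ref{thm:corr} becomes a sum of positive terms. A subscript $A\subset V$ denotes a principal submatrix.

\begin{cor}\label{cor:two}
Let $x,y\in V$, and let $\gamma$ be a line ending at $x$ through a face $f$. Then
\[
\av{\sigma_x\sigma_y}=\frac{2}{\det\Delta}\sum_{\pi}\Bigl(\prod_{e\in\pi}\rho_e\Bigr)\det\Delta^\gamma_{V\setminus\pi},
\]
where $\pi$ runs over the self-avoiding paths from $x$ to $y$. Moreover,
\begin{equation}\label{eq:bounds}
2\,G_{x,y}\le\av{\sigma_x\sigma_y}\le\frac{2\,G_{x,y}}{g(f)^2}.
\end{equation}
\end{cor}

\begin{cor}[Infinite case]\label{cor:inf}
Let $\Gs$ be an infinite connected loopless graph whose faces are bounded and form a locally finite tiling of the plane. Let $\av{\cdot}$ be the free state, and $g$ the magnetization of the dual $+$ state. Suppose that degrees and couplings are bounded, that $\inf g>0$, and that $\sup_x\sum_y\av{\sigma_x\sigma_y}<\infty$.

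Then there is a bounded symmetric operator $\Delta$ with conductances~\eqref{eq:rho} for which the total weight of the walks of length $k$ from $x$ decays exponentially in $k$, uniformly in $x$. Its Green function satisfies~\eqref{eq:bounds}. The formula of Theorem~\ref{thm:inv} holds for lines coming from infinity, the left side being taken as a limit from finite graphs.
\end{cor}

\paragraph{Section~\ref{sec:nogo}: The local identity.}
The results of~\cite{dT} come from a local identity $\KQ T=S\,\mathsf K(u)$ with a Dirac operator $\mathsf K(u)$. Proposition~\ref{prop:nogo} shows that on $\ZZ^2$ an identity of this shape exists only for a null set of couplings. That method therefore cannot reach the general case. Section~\ref{sec:ex} gives examples.

\medskip
\emph{Relation to earlier work.}
Our weights involve $g$ and $h$, so they are not local functions of the couplings. In a finite $Z$-invariant domain, $\Delta$ differs from the operator of~\cite{dT}. We treat infinite graphs only under the high-temperature hypotheses of Corollary~\ref{cor:inf}.

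Several tools are borrowed. Lemma~\ref{lem:quad} is a form of the quadratic identities of McCoy, Perk and Wu~\cite{Pe,MPW}, and Section~\ref{sec:twist} consists in summing it around a vertex. Section~\ref{sec:det} uses Doob transforms of spanning trees, as do~\cite{dT,Re}. Writing spins and disorders as normally ordered exponentials goes back to Sato, Miwa and Jimbo~\cite{SMJ}, who also relate fermionic and bosonic twist fields in the continuum. The $U_i$ are convolution matrices in the sense of Katz and Dettweiler--Reiter~\cite{DR}, and $\Delta^U$ is a bundle Laplacian as in~\cite{Ke}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Walks and loops}

Let $P_{x,y}=-\Delta_{x,y}/\Delta_{x,x}$ for $x\ne y$, and $P_{x,x}=0$. By~\eqref{eq:diag}, $Ph\le h$, strictly at $r$. Since $\Gs$ is connected, $P$ has spectral radius less than $1$. The kernel $P_{x,y}h(y)/h(x)$ is that of a reversible walk with killing at $r$. We get
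\[
G_{x,y}=\sum_{\omega:x\to y}w(\omega),\qquad G^\gamma_{x,y}=\sum_{\omega:x\to y}(-1)^{n(\omega)}w(\omega).
\]
Let $P^\gamma$ be the signed version of $P$. For $A\subset V$, we have $\det\Delta_A>0$ and
\begin{equation}\label{eq:loops}
\frac{\det\Delta^\gamma_A}{\det\Delta_A}=\exp\sum_{k\ge1}\frac{\tr (P_A)^k-\tr(P^\gamma_A)^k}{k}.
\end{equation}
Only the closed walks in $A$ that cross $\gamma$ an odd number of times contribute, and they do so positively. Hence this ratio is at least $1$ and is nondecreasing in $A$.

\subsection{Wick's rule}

We use the following classical fact~\cite{KC}; see~\cite[Theorem 6.4]{AW} and~\cite{CCK}. For arbitrary \emph{real} couplings and ordered lines $\gamma_1,\dots,\gamma_{2m}$,
\begin{equation}\label{eq:wick}
\av{\chi_{\gamma_1}\cdots\chi_{\gamma_{2m}}}=\Pf\bigl(\av{\chi_{\gamma_i}\chi_{\gamma_j}}\bigr)_{i<j}.
\end{equation}
The case of common end vertices reduces to that of distinct ones, by turning the last bit of each line into a pendant edge.

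\subsection{Gaussian functionals}\label{sec:gauss}

Let $A$ be an antisymmetric form on a finite-dimensional space. Its Gaussian functional on the exterior algebra is $\EE(\zeta_1\cdots\zeta_m)=\Pf(A(\zeta_i,\zeta_j))$, which is zero for odd $m$.

Let $\partial_\zeta$ be the antiderivation with $\partial_\zeta\zeta'=A(\zeta,\zeta')$. The sum over all partial contractions is the linear map $\N$ given by
\[
\N(1)=1,\qquad \N(\zeta O)=(\zeta+\partial_\zeta)\N(O).
\]
The constant term of $\N(O)$ is $\EE(O)$. Suppose that the space is a direct sum of blocks, and that $O_i$ involves only the $i$-th block. Choosing first the pairs inside each block gives
\begin{equation}\label{eq:blocks}
\EE(O_1\cdots O_n)=\EE'\bigl(\N(O_1)\cdots\N(O_n)\bigr),
\end{equation}
where $\EE'$ is the functional of the form equal to $A$ between different blocks and to $0$ inside each block.

Finally, let $\mathcal A$ be the matrix of $A$ in a basis $(\psi_a)$, and let $Q=\frac12\sum\mathcal B_{a,b}\psi_a\psi_b$ with $\mathcal B$ antisymmetric. The standard Gaussian formulas are
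\begin{equation}\label{eq:gauss}
\EE(e^Q)^2=\det(I-\mathcal B\mathcal A),\qquad
\frac{\EE(\psi_{a_1}\cdots\psi_{a_m}e^Q)}{\EE(e^Q)}=\Pf\Bigl(\bigl[\mathcal A(I-\mathcal B\mathcal A)^{-1}\bigr]_{a_i,a_j}\Bigr),
\end{equation}
the second one when $\EE(e^Q)\ne0$.

\subsection{Subdividing edges}

For a line $\gamma$, put $\Psi_\gamma(x)=\av{\sigma_x\chi_\gamma}$. To \emph{subdivide} $e=xy$ is to insert a vertex $z$ on $e$, away from the curves under consideration, and to give $e'=xz$ and $e''=zy$ positive couplings with $\tanh J_{e'}\tanh J_{e''}=\tanh J_e$.

\begin{lem}\label{lem:sub}
Subdivision preserves the correlations of the old spins and of the disorders, and the ratio $\det\Delta^U/(\det\Delta)^n$. At the old vertices it preserves $\Delta^\gamma\Psi_\gamma$, and also $G^U$ when this inverse exists.
\end{lem}

\begin{proof}
The first claim follows from the high-temperature expansion, in which a disorder only changes signs of the numbers $\tanh J_e$. In particular $g$ and $h$ are preserved. Next,
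\begin{equation}\label{eq:series}
\tanh(J_{e'}\sigma_x+J_{e''}\sigma_y)=\frac{S_{e'}\sigma_x+S_{e''}\sigma_y}{C_{e'}+C_{e''}},\qquad
\frac{S_{e'}S_{e''}}{C_{e'}+C_{e''}}=S_e.
\end{equation}
The first expression is the conditional mean of $\sigma_z$. So the new diagonal entry at $z$ is $(C_{e'}+C_{e''})/(g(f)g(f'))$, where $f,f'$ are the faces along $e$.

By the second identity, the Schur complement eliminating $z$ has the old conductances. It also maps $h$ to $2\delta_r$, so it is the old $\Delta$. The same elimination returns the old $\Delta^\gamma$ and $\Delta^U$, because signs and matrices multiply along $e',e''$. This proves the claims on $\Delta^U$.

The first identity in~\eqref{eq:series} also holds for signed couplings, so $\Delta^\gamma\Psi_\gamma$ vanishes at $z$. Eliminating $z$ therefore leaves its other values unchanged.
\end{proof}

\section{Twisted Green functions}\label{sec:twist}

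\begin{lem}\label{lem:quad}
Let $\alpha,\beta$ be disjoint ordered lines. For a cut $\eta$ starting between them and avoiding them, put $\Phi(\eta)=\av{\chi_\alpha\chi_\beta\mu_\eta}/\av{\mu_\eta}$. Suppose that such a cut $\eta'$ prolongs $\eta$ across one edge $e$, which is crossed by none of $\alpha,\beta,\eta$. Let $x,y$ be the endpoints of $e$ on the left and on the right of $\eta'$. Then
\[
\Phi(\eta)-\Phi(\eta')=\rho_e\bigl(\Psi_\alpha(x)\Psi_\beta(y)-\Psi_\alpha(y)\Psi_\beta(x)\bigr).
\]
\end{lem}

\begin{proof}
Take two parallel copies of $\eta'$, stop them just before $e$, and prolong them along $e$ to $x$ and to $y$. With $\alpha$ and $\beta$ they form four ordered lines. Apply~\eqref{eq:wick} to them, in the model whose couplings change sign along $\eta$. In a pair containing exactly one copy, the disorder of the copy cancels this change of sign. After multiplication by $\av{\mu_\eta}^2$ we obtain
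\[
\av{\mu_\eta}\av{\chi_\alpha\chi_\beta\,\sigma_e\mu_\eta}-\av{\chi_\alpha\chi_\beta\mu_\eta}\av{\sigma_e\mu_\eta}
=\Psi_\alpha(x)\Psi_\beta(y)-\Psi_\alpha(y)\Psi_\beta(x).
\]
Passing from $\eta$ to $\eta'$ inserts the factor $C_e-S_e\sigma_e$. Hence the left side equals $\av{\mu_\eta}\av{\mu_{\eta'}}\bigl(\Phi(\eta)-\Phi(\eta')\bigr)/S_e$.
\end{proof}

\begin{prop}\label{prop:twist}
For every line $\gamma$,
\[
\Delta^\gamma\Psi_\gamma=\frac{2}{g(f_\gamma)}\,\delta_{v_\gamma}.
\]
In particular, $\Delta$ does not depend on $r$.
\end{prop}

\begin{proof}
Let $R_\gamma$ be the left side minus the right side. We first show that, for disjoint ordered lines $\alpha,\beta$ and every vertex $x$,
\begin{equation}\label{eq:star}
\Psi_\beta(x)R_\alpha(x)=\Psi_\alpha(x)R_\beta(x).
\end{equation}
By Lemma~\ref{lem:sub}, we may assume that the edges at $x$ are very short and are crossed by neither line. By reflection we may assume that $x\ne v_\beta$.

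Take a cut $\eta_0$ that starts between $\alpha$ and $\beta$, avoids them and the edges at $x$, and ends close to $x$. If $x=v_\alpha$, let it follow $\alpha$ on the right. Prolong it counterclockwise around $x$, crossing each edge at $x$ once, to obtain a cut $\eta_1$. Summing Lemma~\ref{lem:quad} over these edges gives
\[
\Phi(\eta_0)-\Phi(\eta_1)=\Psi_\beta(x)(\Delta^\alpha\Psi_\alpha)(x)-\Psi_\alpha(x)(\Delta^\beta\Psi_\beta)(x).
\]
The substitution $\sigma_x\to-\sigma_x$ undoes the extra disorders of $\eta_1$. If $x\ne v_\alpha$, it shows that $\Phi(\eta_1)=\Phi(\eta_0)$. If $x=v_\alpha$, it shows that $\Phi(\eta_1)=-\Phi(\eta_0)$, and in this case $\Phi(\eta_0)=\Psi_\beta(x)/g(f_\alpha)$. This proves~\eqref{eq:star}.

If $\gamma$ crosses no edge, then $\Psi_\gamma>0$ and $R_\gamma$ depends only on $v_\gamma$. It vanishes for $v_\gamma=r$ by~\eqref{eq:diag}, and therefore for every vertex of the outer face by~\eqref{eq:star}. This gives the independence of $r$.

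For any other line $\alpha$, subdivide so that the first edge it crosses is crossed only once and has new endpoints. Let $\beta$ follow $\alpha$ on the right up to that edge, and then run along the edge to its endpoint. Then $R_\beta=0$ and $\Psi_\beta>0$, so~\eqref{eq:star} gives $R_\alpha=0$.
\end{proof}

\section{Determinant of the Laplacian}\label{sec:det}

\begin{proof}[Proof of Theorem~\ref{thm:det}]
For positive functions $p$ on $V$ and $q$ on $V^*$, let $p_e$ be the product of $p$ over the two ends of $e$, and $q_e$ the product of $q$ over its two sides. Set
\[
W(T)=\prod_{e\in T}S_ep_e\prod_{e\in E\setminus T}q_e,\qquad
\T_\Gs(p,q)=\prod_vp(v)^{-2}\prod_fq(f)^{-2}\sum_{T\text{ spanning tree}}W(T).
\]
Since $h(r)=g(o)=1$, the sum over trees in Theorem~\ref{thm:det} is $\T_\Gs(h,g)$. The matrix-tree theorem for $\diag(h)\,\Delta\diag(h)$ gives the second equality of the theorem. By Proposition~\ref{prop:twist}, $\T_\Gs(h,g)$ is then independent of $r$.

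We prove $Z^2=2^{|V|+1}\T_\Gs(h,g)$ by induction on the number of faces. For a tree, $\T_\Gs(h,g)=\prod_eS_e/\tanh J_e=\prod_e2\cosh^2J_e$ and $Z=2^{|V|}\prod_e\cosh J_e$, so the formula holds.

Any other graph $\hat\Gs$ has an edge $e_0=ab$ separating $o$ from a bounded face $f_0$. Let $\Gs=\hat\Gs\setminus e_0$. Symbols without a hat refer to $\Gs$, except that we keep the faces $o$ and $f_0$ distinct, with $g(o)=g(f_0)=1$. Root both graphs at $a$, and put
\[
t=\tanh J_{e_0},\qquad h_a=\av{\sigma_\cdot\sigma_a},\qquad h_b=\av{\sigma_\cdot\sigma_b},\qquad \kappa=\av{\sigma_a\sigma_b}\in(0,1).
\]

\emph{Effect of the extra edge.}
Redraw $e_0$ as the union of a line $\alpha$ to $a$, a segment of the real axis, and a line $\beta$ to $b$, with $\alpha$ on the left. A cut $\eta$ as in Lemma~\ref{lem:quad} starts in $f_0$. In $\hat\Gs$, the disorder of its last face is obtained by flipping $e_0$ and the edges along $\eta$. Therefore
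\begin{equation}\label{eq:hat}
\frac{\hat Z^2}{Z^2}=\frac{(1+t\kappa)^2}{1-t^2},\qquad
\hat h=\frac{h_a+th_b}{1+t\kappa},\qquad
\hat g=\frac{g\,(1-t\Phi)}{1+t\kappa}.
\end{equation}
The last formula shows that $\Phi(\eta)$ depends only on the face of $\hat\Gs$ in which $\eta$ ends. We have $\Phi(f_0)=\kappa$, and $\Phi(o)=-\kappa$ because $\hat g(o)=1$.

\emph{A Cauchy--Riemann equation.}
For $s,u\in[0,t]$, set
\[
p=h_a+sh_b,\qquad q=g(1-u\Phi),\qquad c_e=\frac{S_ep_e}{q_e},\qquad F=\frac{h_b}{p},\qquad F^*=\frac{\Phi}{1-u\Phi}.
\]
The function $q$ is positive, being so for $u=0$ and $u=t$. Every edge $e$ of $\Gs$ can be reached by a cut as in Lemma~\ref{lem:quad}. If this cut crosses $e$ from $f$ to $f'$, the lemma can be rewritten as
\[
c_e\bigl(F(y)-F(x)\bigr)=F^*(f)-F^*(f').
\]
Thus $F$ is harmonic off $\{a,b\}$ for the conductances $c_e$, and $F^*$ is harmonic off $\{o,f_0\}$ for the conductances $1/c_e$. The effective conductance between $a$ and $b$ is
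\begin{equation}\label{eq:eff}
\frac{F^*(f_0)-F^*(o)}{F(b)-F(a)}=\frac{2\kappa}{1-\kappa^2}\cdot\frac{p_{e_0}}{q_{e_0}},
\end{equation}
where $p_{e_0}=(1+s\kappa)(\kappa+s)$ and $q_{e_0}=1-u^2\kappa^2$.

\emph{Two Doob transforms.}
For $i=1,2$, define
\[
X_i=\prod_{v\ne a,b}p(v)^{-2}\prod_{f\ne o,f_0}q(f)^{-2}\sum_TW(T).
\]
Here $T$ runs over the spanning trees of $\Gs$ if $i=1$, and over its two-component spanning forests separating $a$ from $b$ if $i=2$. By Kirchhoff's theorem, $X_1/X_2$ equals~\eqref{eq:eff}.

By the matrix-tree theorem, $X_2$ is a factor depending only on $q$, times a determinant indexed by $V\setminus\{a,b\}$. The matrix has off-diagonal entries $-\sum_{e=xy}S_e/q_e$, and diagonal entries $\sum_{e=xy}(S_e/q_e)\,p(y)/p(x)$, summed over all edges at $x$. Since $\partial_s\log p=F$, the $s$-derivative of such a diagonal entry is $p(x)^{-2}\sum_{e=xy}c_e(F(y)-F(x))=0$. So $X_2$ does not depend on $s$.

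The complements of the spanning trees of $\Gs$ are the dual forests rooted at $\{o,f_0\}$. The same argument on the dual, with $\partial_u\log q=-F^*$, shows that $X_1$ does not depend on $u$. Hence
\[
X:=\frac{X_1}{2\kappa\,p_{e_0}}=\frac{X_2}{(1-\kappa^2)\,q_{e_0}}
\]
depends on neither $s$ nor $u$.

\emph{Conclusion.}
At $s=u=0$ we get $\T_\Gs(h_a,g)=X_1/\kappa^2=2X$. At $s=u=t$, we sort the trees of $\hat\Gs$ according to whether they contain $e_0$. Using $S_{e_0}=2t/(1-t^2)$,
\[
\T_{\hat\Gs}(p,q)=\frac{S_{e_0}p_{e_0}X_2+q_{e_0}X_1}{p_{e_0}^2q_{e_0}^2}
=X\,\frac{S_{e_0}(1-\kappa^2)+2\kappa}{p_{e_0}q_{e_0}}
=\frac{2X}{(1-t^2)(1+t\kappa)^2}.
\]
The function $\T_{\hat\Gs}$ is homogeneous of degree $-4$ in $(p,q)$. By~\eqref{eq:hat}, it follows that
\[
\T_{\hat\Gs}(\hat h,\hat g)=(1+t\kappa)^4\,\T_{\hat\Gs}(p,q)=\frac{\hat Z^2}{Z^2}\,\T_\Gs(h_a,g).
\]
This completes the induction.
\end{proof}

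\section{Inverse Kasteleyn operator and spin correlations}\label{sec:corr}

In this section the ordered lines $\gamma_1,\dots,\gamma_n$ together cross no edge twice. This is the hypothesis of Theorem~\ref{thm:inv}. For Theorem~\ref{thm:corr} it can be arranged by Lemma~\ref{lem:sub}.

\subsection{Spins and disorders as polynomials in fermions}

Let $\gamma$ be one of the lines. It crosses edges $e_1,\dots,e_k$ in this order, with left endpoints $x_j$ and right endpoints $y_j$. Let $g_j$ be the value of $g$ at the face entered after $e_j$, and $g_0=1$.

Let the line $\alpha_j$ follow $\gamma$ on the left until just before $e_j$, and then run along $e_j$ to $x_j$. Define $\beta_j$ likewise on the right, ending at $y_j$. Then
\[
\alpha_1,\dots,\alpha_k,\gamma,\beta_k,\dots,\beta_1
\]
are ordered; we call them the \emph{block} of $\gamma$. The $n$ blocks together form an ordered family. The \emph{depth} of a line is the number of edges it crosses, so $\alpha_j$ and $\beta_j$ have depth $j-1$.

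Take one generator $\xi_\lambda$ for each line of the family, and put $A(\xi_\lambda,\xi_\nu)=\av{\chi_\lambda\chi_\nu}$ when $\lambda$ precedes $\nu$. By~\eqref{eq:wick}, the functional $\EE$ sends an increasing monomial to the correlation of its fermions. In each block, set
\[
M_j=\prod_{m\le j}\bigl(C_{e_m}-S_{e_m}\xi_{\alpha_m}\xi_{\beta_m}\bigr).
\]
Under $\EE$, in a product with one factor per block written in the order of the blocks, we have the following dictionary. For $\lambda$ of depth $j$ and $m\le j$,
\begin{equation}\label{eq:dict}
M_j\leftrightarrow\mu_\lambda,\qquad
\xi_\lambda M_j\leftrightarrow\sigma_{v_\lambda},\qquad
\xi_{\alpha_m}\xi_\lambda M_{m-1}\leftrightarrow\sigma_{x_m}\chi_\lambda,\qquad
\xi_\lambda\xi_{\beta_m}M_{m-1}\leftrightarrow\sigma_{y_m}\chi_\lambda.
\end{equation}
Indeed $\chi_{\alpha_m}\chi_{\beta_m}=\sigma_{e_m}$, and nested pairs are put in increasing order without a sign. This gives the first entry. Moving a single $\xi_\lambda$ to the middle costs one sign per pair, so $\xi_\lambda M_j$ represents $\chi_\lambda\prod_{m\le j}e^{2J_{e_m}\sigma_{e_m}}=\sigma_{v_\lambda}$. In the last two entries, the two fermions move to the middle without a sign and flip $e_m,\dots,e_j$, while $M_{m-1}$ flips $e_1,\dots,e_{m-1}$.

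\subsection{Contractions inside a block}

Define, by induction on $j$,
\[
Q_j=-\sum_{m\le j}\rho_{e_m}\phi_{\alpha_m}\phi_{\beta_m},\qquad
\phi_\lambda=g_j\bigl(\xi_\lambda+\partial_{\xi_\lambda}Q_j\bigr)\quad\text{for $\lambda$ of depth $j$}.
\]

\begin{lem}\label{lem:normal}
We have $\N(M_j)=g_je^{Q_j}$, and $\N(\xi_\lambda M_j)=\phi_\lambda e^{Q_j}$ for $\lambda$ of depth $j$.
\end{lem}

\begin{proof}
The first identity implies the second, and it is clear for $j=0$. Assume it for $j$, and write $e,\alpha,\beta$ for $e_{j+1},\alpha_{j+1},\beta_{j+1}$. Then
\[
\N(\xi_\alpha\xi_\beta M_j)=(\xi_\alpha+\partial_{\xi_\alpha})(\phi_\beta e^{Q_j})
=\bigl(A(\xi_\alpha,\phi_\beta)+g_j^{-1}\phi_\alpha\phi_\beta\bigr)e^{Q_j}.
\]
So $\N(M_{j+1})=(c-S_eg_j^{-1}\phi_\alpha\phi_\beta)e^{Q_j}$ for a scalar $c$. Taking constant terms gives $c=\EE(M_{j+1})=g_{j+1}$. As $\rho_e=S_e/(g_jg_{j+1})$, we get $\N(M_{j+1})=g_{j+1}e^{Q_{j+1}}$.
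\end{proof}

\subsection{Contractions between blocks}

\begin{lem}\label{lem:between}
The $\phi_\lambda$ of a block form a basis of the span of its generators. Define a linear map $\iota$ to $\RR^V$ by $\iota(\phi_\lambda)=\delta_{v_\lambda}$. Then $\iota(\xi_\lambda)=\frac12\Delta\Psi_\lambda$. If $\zeta$ lies in an earlier block than $\zeta'$, then
\[
A(\zeta,\zeta')=2\,\iota(\zeta)^t\,G\,\iota(\zeta').
\]
\end{lem}

\begin{proof}
By Lemma~\ref{lem:normal}, for every vector $\zeta$ and every line $\lambda$ of depth $j$,
\begin{equation}\label{eq:pair}
A(\zeta,\phi_\lambda)=\EE(\zeta\,\xi_\lambda M_j).
\end{equation}
Apply this to the lines $\alpha_m$ and $\beta_m$ with $m\le j$, and to $\zeta=\xi_\lambda$. The last two entries of~\eqref{eq:dict} give
\[
A(\xi_\lambda,\phi_{\alpha_m})=-\Psi_\lambda(x_m),\qquad A(\xi_\lambda,\phi_{\beta_m})=\Psi_\lambda(y_m).
\]
The definition of $\phi_\lambda$ now reads
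\[
\xi_\lambda=g_j^{-1}\phi_\lambda-\sum_{m\le j}\rho_{e_m}\bigl(\Psi_\lambda(x_m)\phi_{\beta_m}+\Psi_\lambda(y_m)\phi_{\alpha_m}\bigr).
\]
So the $\phi_\lambda$ form a basis. By Proposition~\ref{prop:twist},
\[
\iota(\xi_\lambda)=g_j^{-1}\delta_{v_\lambda}-\tfrac12(\Delta^\lambda-\Delta)\Psi_\lambda=\tfrac12\Delta\Psi_\lambda.
\]
Let $\nu$ be a line of an earlier block than $\lambda$. By~\eqref{eq:pair} and the second entry of~\eqref{eq:dict},
\[
A(\xi_\nu,\phi_\lambda)=\Psi_\nu(v_\lambda)=2\,\iota(\xi_\nu)^t\,G\,\iota(\phi_\lambda).
\]
Bilinearity ends the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:inv}]
Since $\Gs$ has no loops, its dual has no bridges. By Menger's theorem there are two edge-disjoint dual paths joining $o$ to the faces of the two corners. Draw them as curves, exchange their tails where they cross, and erase loops. This produces the required lines.

Lemma~\ref{lem:between} gives $\av{\chi_\gamma\chi_{\gamma'}}=\frac12\Psi_\gamma^t\Delta\Psi_{\gamma'}$. Proposition~\ref{prop:twist} gives $\Psi_\gamma=2G^\gamma\delta_{v_\gamma}/g(f_\gamma)$, and the first equality follows. For the second, expand
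$G^\gamma\Delta G^{\gamma'}=G^{\gamma'}-G^\gamma(\Delta^\gamma-\Delta)G^{\gamma'}$
over walks.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:corr}]
Let $M^{(i)}$ be the element $M_k$ of the $i$-th block. Put $O_i=\xi_{\gamma_i}M^{(i)}$ for $i\in L$, and $O_i=M^{(i)}$ otherwise. By~\eqref{eq:dict}, the correlation equals $\EE(O_1\cdots O_n)$.

Apply~\eqref{eq:blocks} and Lemma~\ref{lem:normal}. Then send each $\phi_\lambda$ of the $i$-th block to the basis vector $\psi_{i,v_\lambda}$ of $\RR^n\otimes\RR^V$. By Lemma~\ref{lem:between}, this turns $\EE'$ into the Gaussian functional $\EE_{\mathcal A}$ of the matrix $\mathcal A=2\Sigma\otimes G$. The correlation is therefore
\[
\Bigl(\prod_{i\notin L}g(f_i)\Bigr)\,\EE_{\mathcal A}\Bigl(\prod_{i\in L}\psi_{i,v_i}\cdot e^Q\Bigr),
\]
where $Q$ has matrix $\mathcal B=-\sum_iE_{ii}\otimes B_i$, and
\[
B_i=\sum_m\rho_{e_m}\bigl(\delta_{x_m}\delta_{y_m}^t-\delta_{y_m}\delta_{x_m}^t\bigr)
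\]
is summed over the edges crossed by $\gamma_i$.

By definition, $\Delta^U=I\otimes\Delta+2\sum_i(E_{ii}\Sigma)\otimes B_i$. Hence $I-\mathcal B\mathcal A=\Delta^U(I\otimes G)$. The case $L=\emptyset$ shows that $\EE_{\mathcal A}(e^Q)>0$. By~\eqref{eq:gauss}, this number is the positive square root of $\det\Delta^U/(\det\Delta)^n$. Finally $\mathcal A(I-\mathcal B\mathcal A)^{-1}=2(\Sigma\otimes I)G^U$, and the second formula of~\eqref{eq:gauss} gives the result.
\end{proof}

\section{Two-point function and the infinite case}\label{sec:two}

We use the following results of Dyson~\cite{Dy}. Let $M$ be a matrix of $2\times2$ blocks in which $M_{y,x}$ is the adjugate of $M_{x,y}$. Define $\Qdet M$ by the cycle expansion of the determinant, each cycle contributing half the trace of the product of its blocks. Then $\det M=(\Qdet M)^2$. If $M$ is invertible, then
\begin{equation}\label{eq:dyson}
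(\Qdet M)\,(M^{-1})_{x,y}=\sum_{\pi=(x_0,\dots,x_k)}(-1)^kM_{x_0,x_1}\cdots M_{x_{k-1},x_k}\,\Qdet M_{V\setminus\pi},
\end{equation}
where the sum is over the self-avoiding sequences from $x$ to $y$.

\begin{proof}[Proof of Corollary~\ref{cor:two}]
For $n=2$,
\[
U_1=\begin{pmatrix}1&-2\\0&1\end{pmatrix},\qquad
U_2=\begin{pmatrix}1&0\\2&1\end{pmatrix},\qquad \tr(U_1U_2)=-2.
\]
First take two parallel copies of $\gamma$, and $L=\emptyset$. Every $U(e)$ is a power of $U_1U_2$, whose two eigenvalues equal $-1$. So $\det\Delta^U=(\det\Delta^\gamma)^2$. The two disorders cancel, and Theorem~\ref{thm:corr} gives
\begin{equation}\label{eq:onepoint}
\det\Delta^\gamma/\det\Delta=g(f)^{-2}.
\end{equation}

Now take ordered lines to $x$ and $y$, and $L=\{1,2\}$. Theorem~\ref{thm:corr} gives
\[
\av{\sigma_x\sigma_y}=\frac{2\,|\Qdet\Delta^U|}{\det\Delta}\,\bigl[G^U_{x,y}\bigr]_{2,2}.
\]
Insert~\eqref{eq:dyson}, and consider a self-avoiding path $\pi$. In a disk punctured at $x\ne y$, all simple arcs joining the punctures are isotopic, and one of them avoids both lines. Thus $U(\pi)=U_1^jU_2^k$ for some integers $j,k$, and $[U(\pi)]_{2,2}=1$. This also holds for the trivial path when $x=y$.

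A simple cycle avoiding $\pi$ surrounds both of $x,y$ or neither. In the first case its half-trace is $-1$, and it crosses $\gamma$ an odd number of times. In the second its half-trace is $1$, and it crosses $\gamma$ an even number of times. Hence $\Qdet\Delta^U_{V\setminus\pi}=\det\Delta^\gamma_{V\setminus\pi}$, which is positive by~\eqref{eq:loops}. Since $\av{\sigma_x\sigma_y}>0$, the sign of $\Qdet\Delta^U$ is positive, and the formula follows.

By Cramer's rule, the same formula with $\Delta$ in place of $\Delta^\gamma$ gives $2G_{x,y}$. By~\eqref{eq:loops} and~\eqref{eq:onepoint}, the ratio of corresponding terms lies between $1$ and $g(f)^{-2}$. This proves~\eqref{eq:bounds}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:inf}]
Exhaust $\Gs$ by finite connected subgraphs whose bounded faces are faces of $\Gs$. By Griffiths' inequalities, their functions $g$ decrease to that of $\Gs$, and $h(x)\ge h(y)\tanh J_e$ for $e=xy$. So the diagonal entries of their Laplacians are uniformly bounded above. They are at least $1/G_{x,x}\ge2$, by~\eqref{eq:bounds}. Let $\Delta$ be an entrywise limit along a subsequence.

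In each finite graph, let $u=\sum_kP^k\mathbf 1$, so that $u(x)=\sum_yG_{x,y}\Delta_{y,y}$. By~\eqref{eq:bounds} and Griffiths' inequalities, $1\le u\le D$ for a constant $D$ independent of the graph. Then $Pu=u-1\le(1-1/D)u$, whence $P^k\mathbf 1\le D(1-1/D)^k$.

This bound passes to the limit. Since $|N(\omega)|\le2k+1$ for a walk of length $k$, it also allows us to take limits in the walk expansions of $G$ and of Theorem~\ref{thm:inv}. In the latter, each infinite line is replaced by its part after its last visit to the outer face, joined to the real axis inside that face.
\end{proof}

\section{The local identity}\label{sec:nogo}

Let $\Gs=\ZZ^2$. Each edge $e$ gives a quadrangle $v_1f_1v_2f_2$ of the diamond graph. Number its sides $v_1f_1$, $f_1v_2$, $v_2f_2$, $f_2v_1$ from $1$ to $4$. The operator $\KQ$ acts on functions $X$ of the sides. With real Kasteleyn signs, and up to signs of rows and columns, its two rows at $e$ are
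\[
X_1-sX_2+cX_4,\qquad X_3-cX_2-sX_4,\qquad\text{where } s=S_e/C_e,\ c=1/C_e.
\]
Write $dF=F(v_2)-F(v_1)$ and $d^*F=F(f_2)-F(f_1)$. The $Z^u$-Dirac operator of~\cite{dT} is gauge equivalent to an operator with rows $\lambda_e\,dF-d^*F$.

Accordingly, a \emph{local identity} consists of numbers $\lambda_e$ and of a map $(TF)(vf)=a_{vf}F(v)+b_{vf}F(f)$ with nonzero complex coefficients, such that both rows of $\KQ T$ at each edge $e$ are multiples of $\lambda_e\,dF-d^*F$. For generic $u$, the identity of~\cite[Section 4.1]{dT} has this form.

\begin{prop}\label{prop:nogo}
For Lebesgue-almost all couplings in a square of $17\times17$ quadrangles, there is no local identity.
\end{prop}

\begin{proof}
Taking for $F$ the indicators of $V$ and of $V^*$ gives $\KQ a=\KQ b=0$. The two rows of $\KQ T$ are then
\[
-sa_2\,dF+cb_4\,d^*F,\qquad sa_4\,dF+cb_2\,d^*F.
\]
They are proportional, so $a_2b_2+a_4b_4=0$. On $\ker\KQ$ the pair $(X_1,X_3)$ is a rotation of $(X_2,X_4)$, so also $a_1b_1+a_3b_3=0$. In terms of two adjacent sides $i,j$, this condition reads
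\[
a_ib_i+a_jb_j=\pm\tau\,(a_ib_j+a_jb_i),
\]
where $\tau=c$ if the sides meet at a primal vertex and $\tau=s$ otherwise.

Call that vertex \emph{regular} for the quadrangle if the left side is nonzero. In this case the values of $a,b$ on the two sides determine $J_e$. Of two consecutive vertices at least one is regular: otherwise the nonzero products $a_ib_i$ on two opposite sides would be both equal and opposite.

Consider an $m\times m$ square of quadrangles. Up to reflection, at least half of them have a regular lower left vertex. Sweep the square from the lower left. In each quadrangle, $J_e$ and the values of $a,b$ on the left and bottom sides determine their values on the other two sides. So all couplings are semialgebraic functions of $4m$ complex boundary values and of at most $m^2/2$ couplings.

There are finitely many patterns of regular vertices. The couplings admitting a local identity therefore lie in a set of dimension at most $8m+m^2/2$, which is less than $m^2$ for $m=17$.
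\end{proof}

\section{Examples}\label{sec:ex}

\paragraph{$Z$-invariant couplings.}
Here $S_e=\operatorname{sc}(\theta_e|k)$. So~\eqref{eq:rho} is the conductance of the $Z$-massive Laplacian of~\cite{BdTR}, divided by the dual magnetizations on the two sides of the edge.

\paragraph{The complete graph on four vertices.}
Draw it as a triangle with a central vertex $x$, and take $\tanh J_e=\frac12$. Then $Z=64$, $h=\frac56$ off the root, and $g=\frac59$ on the three bounded faces. The conductances are $\frac{12}5$ on the triangle and $\frac{108}{25}$ on the spokes. The diagonal of $\Delta$ is $\frac{48}5$ on the triangle and $\frac{1728}{125}$ at $x$. Hence
\[
\det\Delta=\frac{186624}{125},\qquad 2^4\Bigl(\frac59\Bigr)^3\det\Delta=4096=Z^2.
\]
For a line $\gamma$ ending at $x$, one finds $\det\Delta^\gamma_{V\setminus\{x\}}=\frac{93312}{125}$. Corollary~\ref{cor:two} then returns $\av{\sigma_x\sigma_x}=1$.

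\end{document}
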